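\documentclass[twocolumn,aps,pra,amsmath,amssymb]{revtex4}

\def\endproof{\vrule height6pt width6pt depth0pt}
\newcommand{\head}[1]{\par\vspace{0.2cm}\noindent\textbf{\emph{#1}}}
\newcommand{\step}[1]{\par\vspace{0.15cm}\noindent\emph{#1}}
\newcommand{\gap}{\par\vspace{0.2cm}\noindent}

\begin{document}

\title{The exact size of the hidden variable that restores factorability}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
When Clauser-Horne factorability fails on a hidden variable (HV) $\lambda$, one may
try to recover it on $\lambda\oplus\mu$ \cite{R11}. We determine how many values
$\mu$ needs in the worst case. For $n\ge2$ parties with $m$ measurements of $v\ge2$
outcomes each, the answer is exactly $D=[m(v-1)+1]^n-1$ once $m$ exceeds a constant
independent of $n$ and $v$. The known upper bound is therefore attained. Determinism
needs $D+1$ values, so unlimited local noise saves exactly one. The reason is a facet
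Bell inequality whose saturation forces every factorizable model to be deterministic,
with no perfect correlations. Our constant is very large. For two parties and two
outcomes we also give exact or nearly exact answers at small $m$.
\end{abstract}

\maketitle

Rodr{\'\i}guez \cite{R11} observed that determinism implies factorability
\cite{CH74}, that independent local noises preserve it, and that an additional HV
$\mu$ can restore it. This leaves open how large $\mu$ must be, and whether local
noise lets it be much smaller than in a deterministic model.

Donohue and Wolfe \cite{DW15} studied this size as the classical Carath\'eodory
number of a Bell scenario. They found the value $4$ in the simplest scenario and
bounded it in general by the dimension $D$ of the local polytope. Rosset, Gisin and
Wolfe \cite{RGW18} extended the bound to networks and noted that it is not always
optimal. Counting parameters gives only the lower bound $(D+1)/[nm(v-1)+1]$, and to
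our knowledge $D$ was not known to be necessary in any scenario. We show that it is
necessary in all scenarios with sufficiently many measurements.

\head{Definitions:}
\gap
There are $n\ge2$ parties, each with $m$ measurements whose outcomes are
$0,\dots,v-1$, with $v\ge2$. A \emph{behavior} $P$ lists the joint outcome
probabilities for every choice $z_1,\dots,z_n$ of one measurement per party. A model
on an HV $\gamma$, distributed independently of that choice, is \emph{factorizable} if
\begin{equation}
P(a_1,\dots,a_n|z_1,\dots,z_n)=\mathbb E_\gamma\prod_{i=1}^n P(z_i=a_i|\gamma).
\end{equation}
Its \emph{indeterminism} is
\begin{equation}
I=\mathbb E_\gamma\max_z\big[1-\max_a P(z=a|\gamma)\big],
\end{equation}
and it is \emph{deterministic} if $I=0$.

\gap
An \emph{assignment} gives an outcome to each of the $nm$ measurements. The behaviors
with a factorizable model are the mixtures of assignments \cite{Fine82}, and they form
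the local polytope $\cal L$. For $P\in\cal L$, let $k(P)$ be the least number of values
of $\gamma$ in a factorizable model, and $k_{\rm det}(P)$ the least in a deterministic
one. Put
\begin{equation}
k^*=\max_{P\in\cal L}k(P).
\end{equation}
Factorability can be recovered on $\lambda\oplus\mu$ precisely when the behaviors
conditioned on $\lambda$ lie in $\cal L$. Thus $k^*$ is the least number of values of
$\mu$ that suffices whenever recovery is possible.

\gap
Nonzero outcomes are called \emph{labels}. For a measurement $z$ and a label $s$, the
\emph{bit} $z^s$ is $1$ if $z=s$ and $0$ otherwise. A \emph{Bell monomial} is a product
of bits, at most one from each party; the constant $1$ is included. A \emph{Bell
polynomial} is a real linear combination of these. There are
\begin{equation}
D+1=[m(v-1)+1]^n
\end{equation}
Bell monomials, and they are linearly independent as functions of the assignment. The
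means $\langle\cdot\rangle$ of the nonconstant ones are affine coordinates on $\cal L$,
which has dimension $D$ \cite{Pir05}.

\gap
A set $S$ of assignments is \emph{isolated} if no two of its members differ in exactly
one measurement. Its \emph{rank} is the dimension of the space of Bell polynomials
restricted to $S$. The mixtures of members of $S$ form a polytope of dimension
$\operatorname{rank}S-1$.

\head{Theorem:}
\gap
There is an absolute constant $m_0$ for which the following holds.

\gap
(i) \emph{For all $n\ge2$, $v\ge2$ and $m\ge m_0$}, there is a Bell polynomial $f$ such
that $\langle f\rangle\ge0$ defines a facet of $\cal L$ and every factorizable model
satisfies
\begin{equation}
I\le\langle f\rangle. \label{robust}
\end{equation}

\gap
(ii) \emph{For the same $n,v,m$},
\begin{equation}
k^*=D,\qquad \max_{P\in\cal L}k_{\rm det}(P)=D+1.
\end{equation}
Both maxima are attained together on a nonempty open set of behaviors.

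\gap
(iii) \emph{For $n=v=2$}, where $D=m^2+2m$, one has $k^*=8$ if $m=3$ and $k^*=16$ if
$m=4$. Whenever $4$ divides $m$,
\begin{equation}
k^*\ge m^2-m/4+1.
\end{equation}

\head{Proof:}
\gap
All three parts use one observation. Let $f$ be a Bell polynomial with nonnegative
integer values whose zero set $S$ is nonempty and isolated. Given $\gamma$ in a
factorizable model, draw all $nm$ outcomes independently. Once all outcomes but that of
$z$ are fixed, at most one value of $z$ gives $f=0$. Hence
\[
\mathbb E(f|\gamma)\ge1-\max_aP(z=a|\gamma)
\]
for every $z$, and (\ref{robust}) follows.

If $P$ is a mixture of members of $S$, then $\langle f\rangle=0$, so all its
factorizable models are deterministic. It is therefore a mixture of at most $k(P)$
members of $S$. Mixtures of fewer than $\operatorname{rank}S$ members lie in finitely
many polytopes of dimension at most $\operatorname{rank}S-2$. These cannot cover a
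polytope of dimension $\operatorname{rank}S-1$, so
\begin{equation}
k^*\ge\operatorname{rank}S. \label{rank}
\end{equation}

\gap
(i) Steps (a) and (b) construct such an $f$. Steps (c)--(e) show that only multiples of
$f$ vanish on $S$, which is the facet property.

\step{(a) A block.}
Let $e_1,\dots,e_N$ be the standard basis of $\mathbb R^N$. Choose a set $R$ containing
one vector from each opposite pair among the vectors $\pm e_i\pm e_j$, $i\ne j$. Call
its members \emph{roots}, and give each root $\alpha$ a weight $c_\alpha\in\{2,3\}$.
The number $N$, the set $R$ and the weights are fixed in (c), independently of $n,m,v$.

Two distinct roots have inner product $\pm1$ if they share exactly one coordinate, and
are orthogonal otherwise. In the first case they lie in a unique \emph{triangle}, that
is, a triple $T\subset R$ with $\sum_{\alpha\in T}\epsilon_\alpha\alpha=0$ for suitable
signs $\epsilon_\alpha$. The signs depend on $T$, and we take at most one of them
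negative. Call $T$ \emph{cyclic} if none is negative. Otherwise
$T=\{\alpha,\beta,\alpha+\beta\}$. For distinct $\alpha,\beta\in T$,
\begin{equation}
\alpha\cdot\beta=-\epsilon_\alpha\epsilon_\beta. \label{signs}
\end{equation}

A \emph{block} consists of a measurement $x_\alpha$ for each root, all held by one
party, and a measurement $y_T$ for each triangle, all held by another. It also has
\emph{offsets} $u^s\in\mathbb Z^N$, one per label. They are supported on the
coordinates $1,2,3$ and satisfy $\sum_s|u_i^s|\le4$ for each $i$. Within a triangle,
write $\tilde x^s_\alpha=x^s_\alpha$ if $\epsilon_\alpha=1$ and
$\tilde x^s_\alpha=1-x^s_\alpha$ otherwise. Define
\begin{align}
X^s&=u^s+\sum_{\alpha\in R}c_\alpha x_\alpha^s\,\alpha,\\
g_s&=\sum_{i=1}^N X_i^s(X_i^s-1)\nonumber\\
&\quad+\sum_T\sum_{\{\alpha,\beta\}\subset T}2c_\alpha c_\beta
(y_T^s-\tilde x_\alpha^s)(y_T^s-\tilde x_\beta^s). \label{g}
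\end{align}
Every summand of (\ref{g}) is a nonnegative integer, and $g_s=0$ exactly when
\begin{equation}
X^s\in\{0,1\}^N,\qquad
y_T^s=\operatorname{maj}(\tilde x_\alpha^s:\alpha\in T)\ \ \forall T, \label{zero}
\end{equation}
where maj is the majority of three bits. By (\ref{signs}), all products
$x_\alpha^sx_\beta^s$ with $\alpha\neq\beta$ cancel in (\ref{g}). For fixed offsets,
$g_s$ is therefore a Bell polynomial. Let $Z(u)$ be the set of assignments of the block
that satisfy (\ref{zero}) for all $s$.

\step{(b) The inequality.}
Let $b$ be the number of measurements in a block, and set $L=2b+6$ and $m_0=L^2$. Any
$m\ge m_0$ can be written as $m=rL+r'$ with $0\le r'<r$. Number the parties modulo $n$,
and form a ring of cells $c=0,\dots,nr-1$. Cell $c$ contains:
\begin{itemize}
\item a block $B_c$, with its $y$'s at party $c$ and its $x$'s at party $c+1$;
\item a block $B_c'$, with these two parties exchanged;
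\item a \emph{quadruple} of measurements, $p_c,\bar p_c$ at party $c$ and
$q_c,\bar q_c$ at party $c+1$;
\item a \emph{pair} $w_c,\bar w_c$ at party $c+1$;
\item if $c<nr'$, a \emph{single} measurement $o_c$ at party $c$.
\end{itemize}
Barred letters denote separate measurements. Every party has exactly $m$ measurements.
We call the quadruples, pairs and singles \emph{junctions}. They set the first three
entries of the offsets:
\begin{align}
B_c:\ \ u^s&=2\,(p_c^s-\bar p_c^s,\ w_{c-1}^s-\bar w_{c-1}^s,\ o_c^s),\nonumber\\
B_c':\ \ u^s&=2\,(q_c^s-\bar q_c^s,\ w_c^s+\bar w_c^s,\ 0).
\end{align}
Here $o_c^s=0$ if there is no single. We make one exception: in $B_0$, the second entry
of $u^s$ uses the label $s+1$, counted cyclically among the $v-1$ labels.

Let $g_{B,s}$ be (\ref{g}) for the block $B$. With
$W_c^s=p_c^s+\bar p_c^s-q_c^s-\bar q_c^s$, put
\begin{equation}
f=\sum_{B,s}g_{B,s}+4\sum_{c,s}W_c^s(W_c^s-1). \label{f}
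\end{equation}
The measurements that set the offsets of a block belong to the party holding its $y$'s.
So the only products within one party that remain in the summands of (\ref{f}) are
$p_c^s\bar p_c^s$, $q_c^s\bar q_c^s$ and $w_c^s\bar w_c^s$. Each occurs once with
coefficient $8$ and once with coefficient $-8$. Thus $f$ is a Bell polynomial with
nonnegative integer values.

Its zero set $S$ is given by (\ref{zero}) in every block, together with
$W_c^s\in\{0,1\}$. Start from a member of $S$ and change one measurement. If it is some
$y_T$, a majority condition fails. If it is any other measurement, some $X_i^s$ moves
by $2$ or $3$ and leaves $\{0,1\}$. Hence $S$ is isolated.

\step{(c) A supply of zeros.}
Consider one block with fixed offsets. Call a choice of the $x$'s \emph{admissible} if,
in each triangle, the majority in (\ref{zero}) is $1$ for at most one label. The
majority conditions then determine the $y$'s. Admissibility fails only if there are
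roots $\alpha,\beta,\alpha+\beta\in R$ and labels $s\neq t$ with
\begin{equation}
x_\alpha=s,\qquad x_\beta=t,\qquad x_{\alpha+\beta}\notin\{s,t\}. \label{conflict}
\end{equation}

A \emph{tail} of sign $\delta=\pm1$ at coordinate $i$ is a cyclic triangle
\begin{equation}
\{\delta e_i+e_j,\ \ -\delta e_i-e_{j'},\ \ e_{j'}-e_j\}\subset R \label{tail}
\end{equation}
with respective weights $3,2,2$. Its weighted sum is $\delta e_i+e_j$. We call $j,j'$
its \emph{private} coordinates. A \emph{core} is a set $K$ of eight coordinates that
contains $1,2,3$, and a \emph{core root} is a root supported in $K$.

We fix $N$, $R$ and the weights so that every core $K$ has the following family of
tails; note \cite{choice} proves that this is possible.
\begin{itemize}
\item There are $30$ tails of each sign at each $i\in K$. Their private coordinates are
all distinct and lie outside $K$.
\item Call each of these tails, and each core root, a \emph{unit}. The sum of a root of
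a tail and a root of another unit never belongs to $R$.
\end{itemize}
Given a core, we use only choices of $x$ that are constant on each unit and zero
elsewhere. For these, (\ref{conflict}) can occur only among core roots, and
$X_j^s\in\{0,1\}$ holds automatically for $j\notin K$.

A triangle that uses a private coordinate has two roots through it, and these can
belong to no unit other than the tail owning that coordinate. Consequently:

\gap
$(*)$ A triangle that meets three units consists of core roots. A triangle whose roots
all lie in units consists of core roots or is one of the tails.

\gap
A \emph{packet} is a union of units. It is \emph{neutral} if its weighted sum vanishes
on $K$. Two tails $\tau^+,\tau^-$ of opposite signs at one coordinate form a neutral
packet. For a core root $\alpha$, let $[\alpha]$ be a neutral packet made of $\alpha$
and $c_\alpha$ tails of the appropriate sign at each of its two coordinates.

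We cancel the offsets by a fixed \emph{background}: for each $i$ and $s$, we give the
label $s$ to $|u_i^s|$ tails at $i$, of sign opposite to $u_i^s$. The background alone
lies in $Z(u)$, so $S$ is nonempty. The background is always present below, and packets
used together are disjoint from it and from each other. At most $4+7\cdot3+1<30$ tails
of one sign are ever needed at one coordinate.

To \emph{toggle} some packets, each with a given label, is to set each of them either
to $0$ or to its label, in all combinations. If all the resulting assignments lie in
$Z(u)$, then the mixed difference (alternating sum) of any function vanishing on $Z(u)$
is zero. Only terms that depend on every toggled packet contribute to it.

\step{(d) The relations in one block.}
We claim that \emph{a Bell polynomial $F$ of one block that vanishes on $Z(u)$ is a
linear combination of the $g_s$}. Each test below uses a core that contains the
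coordinates of the roots named in it.

\step{(d1) Monomials $y_T^sx_\ell^t$ with $\ell\notin T$ are absent.}
Write $T=\{\alpha,\beta,\omega\}$. For a set $Q$ of roots, let $H(Q)$ be the sum of the
coefficients of $y_T^sx_{\ell'}^t$ in $F$ over $\ell'\in Q$.

If $t\ne s$, first give the fixed label $s$ to $[\rho+\ell]$ for each $\rho\in T$ with
$\rho+\ell\in R$. These added core roots are not in $T\cup\{\ell\}$. They rule out
(\ref{conflict}) for $\rho$ and $\ell$. They create no new instance of it, because
$(\rho+\ell)\cdot\ell=1$, whereas two roots whose sum is a root have inner product $-1$.

Toggle $[\alpha],[\beta],[\omega]$ with label $s$, and a fourth packet $Q$ with label
$t$, where $Q$ is $\tau^+$, $\tau^+\cup\tau^-$ or $[\ell]$. All sixteen assignments lie
in $Z(u)$. A monomial can depend on all four packets only if its triangle meets three
of them. By $(*)$, that triangle lies in $T\cup\{\ell\}$. It then shares two roots with
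$T$, so it is $T$. The third difference of a majority is $\pm2$, and we get $H(Q)=0$.

The first two choices of $Q$ show that $H$ vanishes on every tail not otherwise in use.
The third then gives $H(\{\ell\})=0$.

\step{(d2) Monomials $y_T^sx_\rho^t$ with $s\ne t$ are absent.}
By (d1) we may assume $\rho\in T$. Moreover, when the packets of the three roots of $T$
are toggled, only monomials containing a bit of $y_T$ can now depend on all three.

Suppose that $T$ is cyclic, or that $\rho$ is the sum of the other two roots. Toggle
$[\rho]$ with label $t$ and the other two packets with label $s$. No instance of
(\ref{conflict}) arises, and $y_T\in\{0,s\}$ throughout. The bit $y_T^s$ is the AND or
the OR of the other two toggles. So $y_T^sx_\rho^t$ is the only monomial that
contributes, its difference is $\pm1$, and its coefficient vanishes. This applies to
every triangle.

The remaining monomials have the form $y_T^sx_\alpha^t$ with
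$T=\{\alpha,\beta,\omega\}$ and $\omega=\alpha+\beta$. On admissible assignments, such
a monomial is nonzero only if $(x_\alpha,x_\beta,x_\omega)=(t,s,t)$. Give $[\omega]$
the fixed label $t$, and toggle $[\alpha]$ with label $t$ and $[\beta]$ with label $s$.
All four assignments lie in $Z(u)$. A monomial with only one label depends on at most
one toggle. By $(*)$, no triangle other than $T$ has three nonzero labels that are not
all equal. The second difference is thus the coefficient of $y_T^sx_\alpha^t$, which
must vanish.

\step{(d3) The quadratic part.}
Substitute the majorities for the bits $y_T^s$. Then $F$ becomes a constant plus, for
each $s$, a multilinear polynomial $F_s$ in the bits $x_\alpha^s$. Each monomial of
$F_s$ is supported within a triangle. Toggling the packets of the three roots of a
triangle with label $s$ shows that $F_s$ has no cubic terms.

Fix $s$, and let $\Theta(\alpha,\beta)$ be the coefficient of $x_\alpha^sx_\beta^s$ in
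$F_s$. It is zero for orthogonal roots. Extend $\Theta$ additively to pairs of disjoint
packets. If $A$ is neutral and $Q$ is neutral or a positive tail, toggling both with
label $s$ gives $\Theta(A,Q)=0$. Taking $Q=\tau^+$ and $Q=\tau^+\cup\tau^-$, we obtain
\begin{equation}
\Theta(A,\tau)=0 \label{neutral}
\end{equation}
for every tail $\tau$ outside $A$ and the background.

Let $\tau,\tau'$ be distinct tails outside the background, of signs $\delta,\delta'$,
at coordinates $i,i'$. Apply (\ref{neutral}) with $A$ a pair of opposite tails. It shows
that $\delta\delta'\,\Theta(\tau,\tau')$ is unchanged when either tail is replaced by
another at the same coordinate. Call this number $\theta_{ii'}$. For $i\ne i'$, toggling
two positive tails gives $\theta_{ii'}=0$.

For distinct core roots $\alpha,\beta$, let $A_\alpha,A_\beta$ be the unions of the
tails in $[\alpha],[\beta]$. We have shown that
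\[
\Theta([\alpha],[\beta])=\Theta([\alpha],A_\beta)=\Theta(A_\alpha,[\beta])=0.
\]
By additivity,
\[
\Theta(\alpha,\beta)=\Theta(A_\alpha,A_\beta)
=c_\alpha c_\beta\sum_{i\in K}\theta_{ii}\,\alpha_i\beta_i.
\]
The two roots supported on $\{i,i'\}$ are orthogonal, which forces
$\theta_{ii}=\theta_{i'i'}$. Therefore
\begin{equation}
\Theta(\alpha,\beta)=2\kappa_s\,c_\alpha c_\beta\,\alpha\cdot\beta \label{kappa}
\end{equation}
for some number $\kappa_s$. All cores share the roots on $1,2,3$, so $\kappa_s$ does not
depend on the core. Hence (\ref{kappa}) holds for all distinct roots.

\step{(d4) The remainder.}
Let $F'=F-\sum_s\kappa_sg_s$. It vanishes on $Z(u)$, so (d1) and (d2) apply to it. After
the substitution, $g_s$ becomes $\sum_iX_i^s(X_i^s-1)$, so by (\ref{kappa}) $F'$ becomes
affine in the bits $x_\alpha^s$.

The terms of $F'$ containing $y_T^s$ have the form $y_T^s\,\psi$, with $\psi$ affine in
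the three bits $x_\alpha^s$, $\alpha\in T$. No other triangle contains two roots of $T$,
so $\operatorname{maj}\cdot\,\psi$ must itself be affine. It vanishes at the four
affinely independent points where the majority is $0$, hence everywhere. Then $\psi$
vanishes at the other four points, which are also affinely independent, and $\psi=0$.

Thus $F'$ contains no $y$'s. Toggling $\tau^+$, $\tau^+\cup\tau^-$ and $[\ell]$, one at
a time and with each label, shows that its linear coefficients vanish. Its value on the
background then shows that its constant vanishes. This proves the claim.

\step{(e) The relations in the ring.}
Fix a triangle $T_0$ and a root $\alpha_0\in T_0$. In each block $B$, call
$\pi_{B,s}=y_{T_0}^sx_{\alpha_0}^s$ a \emph{pivot}, and call the other Bell monomials of
the block, including $1$, \emph{standard}. The coefficient $\nu$ of $\pi_{B,s}$ in
$g_{B,s}$ is nonzero and does not depend on $B$, $s$ or the offsets. By (d), the standard
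monomials are linearly independent on every $Z(u)$.

A value of a junction is \emph{allowed} if it occurs in $S$. Singles and pairs are
unrestricted, and a quadruple needs only $W^s\in\{0,1\}$ for all $s$. When all
junctions are given allowed values, the corresponding part of $S$ is a Cartesian
product of sets $Z(u)$. Hence the products $\sigma$ of standard monomials, one from each
block, are linearly independent on it.

We need two facts about a quadruple. First restrict its outcomes to $\{0,s\}$ and omit
the label. Suppose that a multilinear polynomial of degree at most two in
$p,\bar p,q,\bar q$ vanishes wherever $W\in\{0,1\}$. Describe a point by its set of bits
equal to $1$. The points $\emptyset,\{p\},\{\bar p\}$ remove the constant and the terms
$p,\bar p$. If $q$ has coefficient $d$, the points $\{p,q\}$ and $\{\bar p,q\}$ give
$pq$ and $\bar pq$ the coefficient $-d$, and $\{p,\bar p,q\}$ gives $p\bar p$ the
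coefficient $d$. The same holds with $\bar q$ for $q$, and so with the same $d$. The
point with all four bits gives $q\bar q$ the coefficient $d$. Thus
\emph{$p\bar p$ and $q\bar q$ have equal coefficients}, and the polynomial is zero if
these are zero.

Second, \emph{the Bell monomials of a quadruple are independent on its allowed values}.
In a vanishing combination, the first fact removes all terms with at most one label.
For $s\ne t$, the allowed value $(p,\bar p,q,\bar q)=(s,t,t,0)$ then removes $p^sq^t$,
and the other terms follow by symmetry. The same independence is immediate for pairs
and singles. Together with the independence of the $\sigma$'s, it gives:

\gap
(A) A Bell polynomial that vanishes on $S$, and has no monomial containing a pivot, is
zero.

\gap
Now let $F$ be any Bell polynomial that vanishes on $S$. Write the sum of its terms
containing $\pi_{B,s}$ as $\pi_{B,s}h_{B,s}$. The Bell polynomial $h_{B,s}$ involves
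neither party of $B$.

For a pair or quadruple $J$ and a label $s$, the $s$-bits of $J$ enter exactly two of the
$g$'s, say $g_{B,t}$ and $g_{B',t'}$. Call $(B,t)$ and $(B',t')$ \emph{adjacent}. The
resulting graph is connected, because one turn around the ring shifts the label by one.
We claim:

\gap
(B) For adjacent indices, $h_{B,t}=h_{B',t'}$ on $S$.

\gap
Replace every pivot $\pi$ by $\pi-g/\nu$, where $g$ is its own polynomial (\ref{g}), and
denote the result by a hat. This removes all pivots and changes no value on $S$. We get
$\hat F=\sum_\sigma\varphi_\sigma\sigma$, where the $\varphi_\sigma$ depend only on the
junctions. By independence, each $\varphi_\sigma$ vanishes at all allowed values.

Fix allowed values of the other junctions, and restrict the outcomes in $J$ to
$\{0,s\}$. Every party of $J$ is a party of both $B$ and $B'$. So a monomial of $F$
contains at most one of the following: a pivot of $B$, a pivot of $B'$, or a
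nonconstant Bell monomial of $J$. It follows that $\hat h_{B,t}$ and $\hat h_{B',t'}$ do
not depend on $J$. It also follows that, as a function of the bits of $J$, $\hat F$ is a
Bell polynomial plus
\[
\pm\frac8\nu\,(\hat h_{B,t}-\hat h_{B',t'})\,w^s\bar w^s
\]
if $J$ is a pair, and a Bell polynomial plus
\[
\frac8\nu\,(\hat h_{B,t}\,p^s\bar p^s+\hat h_{B',t'}\,q^s\bar q^s)
\]
if $J$ is a quadruple. Take the coefficient of each $\sigma$. For a pair, all four
values of the bits are allowed, so the coefficient of $w^s\bar w^s$ vanishes. For a
quadruple, the first fact above applies. In both cases $\hat h_{B,t}=\hat h_{B',t'}$,
which proves (B).

Next, no nonzero Bell polynomial that omits a party vanishes on $S$. Otherwise let $F$
be one of least degree. Some block $B$ uses the omitted party, so $h_{B,s}=0$. By (B)
and connectivity, all the $h$'s vanish on $S$. They omit a party and have lower degree
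than $F$, so they are zero. Then (A) gives $F=0$, a contradiction.

Return to a general $F$ vanishing on $S$. For adjacent indices, $h_{B,t}-h_{B',t'}$
vanishes on $S$ and omits a party common to both blocks, so it is the zero polynomial.
All the $h$'s are therefore one polynomial $h$. It omits every party, so it is a
constant. By (A), $F-(h/\nu)f=0$.

Since $f\neq0$, we conclude that $\operatorname{rank}S=D$. The face $\langle f\rangle=0$
has dimension $D-1$ and is a facet.
\hfill\endproof

\gap
(ii) Part (i) and (\ref{rank}) give $k^*\ge D$. The upper bounds are known
\cite{DW15,RGW18}. By Carath\'eodory's theorem, a point in the convex hull of a subset of
$\mathbb R^D$ is a mixture of at most $D+1$ of its points, so $k_{\rm det}\le D+1$. By
Fenchel's refinement \cite{Fen29}, $D$ points suffice if the subset is compact and
connected. The product behaviors form such a set, so $k^*\le D$.

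The behaviors with $k(P)\le D-1$ form a compact proper subset of $\cal L$. Its
complement therefore contains an open ball. Those with $k_{\rm det}(P)\le D$ lie in
finitely many hyperplanes. Removing these from the ball leaves the required open set.
\hfill\endproof

\gap
(iii) Taking $\gamma$ to be the first party's list of outcomes gives $k^*\le2^m$. For the
lower bounds, write an assignment as $a,b\in\{\pm1\}^m$, and let
\[
M_3=\begin{pmatrix}2&3&3\\3&2&-3\\3&-3&2\end{pmatrix},\quad
M_4=\begin{pmatrix}0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{pmatrix}.
\]
Up to order, the entries of $M_3a$ have absolute values $(8,2,2)$ or $(4,4,4)$. Since
$M_4^{\sf T}M_4$ is three times the identity, the entries of $M_4a$ are odd numbers whose
squares sum to $12$. Their absolute values are thus $(3,1,1,1)$.

It follows that $12-b\cdot M_3a$ and $6-b\cdot M_4a$ are nonnegative integers. Each
vanishes exactly when $b=\operatorname{sign}(Ma)$, with $a$ arbitrary. As
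$M^{\sf T}=\pm M$, no entry of $Ma$ or $M^{\sf T}b$ is ever zero. Both zero sets are
therefore isolated.

On these sets each $b_j$ is the majority of three signs $\xi_1,\xi_2,\xi_3$ of the form
$\pm a_i$:
\begin{align*}
2b_j&=\xi_1+\xi_2+\xi_3-\xi_1\xi_2\xi_3,\\
2b_j\xi_1&=1+\xi_1\xi_2+\xi_1\xi_3-\xi_2\xi_3.
\end{align*}
These formulas and their permutations show that Bell polynomials give all functions of
the three signs. For $M_3$ the rank is thus $8$.

For $M_4$ all four triples occur. The eight functions $a_i,b_j$ are then a basis of the
odd functions of $a$. The constant and the products $a_ib_j$ span the even functions,
with $a_jb_j$ supplying the quartic monomial. The rank is $16$.

For $m=4r$, add $r$ copies of the second polynomial on disjoint groups of measurements.
The zero set is again isolated. Each group contributes $15$ independent functions
besides the constant. Each pair of groups contributes the $32$ products $a_ib'_j$ and
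$b_ia'_j$, which are distinct members of a product basis. The rank is
\[
1+15r+32\binom r2=m^2-\frac m4+1.
\]
In all three cases (\ref{rank}) completes the proof.
\hfill\endproof

\head{Conclusions:}
Determinism always implies factorability, and on the facet of part (i) the converse
holds. Inequality (\ref{robust}) makes this converse stable under small deviations from
the facet. No perfect correlation is involved. The zero set of a positivity constraint
is not isolated, so our facet is not of that kind, and all joint probabilities are
positive in its relative interior.

Some threshold on $m$ is unavoidable, since for $n=v=2$ and $m\le5$ we have
$k^*\le2^m<D$. Our $m_0$ comes from a crude union bound and is enormous. We have not
determined its least value.
\emph{With enough measurements, and for any numbers of parties and outcomes, restoring
factorability takes exactly $D$ values of the additional hidden variable in the worst
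case, one fewer than restoring determinism.}

\gap
\emph{Acknowledgements:}
The starting point is \cite{R11}, and the problem of finding $k^*$ is that of
\cite{DW15}. For later work on bounded shared randomness see \cite{dV17,XC26}, and for a
recent use of Fenchel's bound see \cite{Pan25}.

Several ingredients are borrowed. That factorability and perfect correlations force
determinism is classical \cite{SZ76}. For $n=v=2$ it corresponds to the isolated set
$a=b$, whose rank is only $m(m+1)/2+1$. Forms with many isolated zeros were used in a
similar way to bound the completely positive rank \cite{BSU15}. The quantity $I$ is an
averaged variant of Hall's measure of indeterminism \cite{Hall10}. The summands of
(\ref{g}) and (\ref{f}) are hypermetric, triangle and pentagonal inequalities
\cite{DL97}. Cancelling products within one party by triangle inequalities is the
triangular elimination of Avis, Imai, Ito and Sasaki \cite{AIIS05}. Their method adds
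one measurement per product, which creates ties. Here one majority serves three products
and has no ties.

\begin{thebibliography}{99}
\bibitem{choice}
The choice of $R$ and the weights is a standard use of the probabilistic method. Take a
core $K$ and $960$ further coordinates, allotted as the private pairs $(j,j')$ of
$8\cdot2\cdot30$ tails. Put $\eta_j=-1$ and $\eta_{j'}=+1$. Impose three conditions.
(1)~The vectors (\ref{tail}) lie in $R$, with the stated weights.
(2)~If $h$ is a private coordinate of a tail at $i$, then $\eta_he_h\pm e_k\in R$ for
all $k\in K\setminus\{i\}$.
(3)~For any two private coordinates, $\eta_he_h+\eta_{h'}e_{h'}\in R$.
These conditions are consistent, since they never prescribe two opposite vectors.
They imply the required property of units. Indeed, let a root $\rho$ of a tail at $i$
and a root $\rho'$ of another unit have inner product $-1$, as they must if
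$\rho+\rho'\in R$. They can share only the coordinate $i$. So
$\rho=\zeta e_i-\eta_he_h$ for some sign $\zeta$, and $\rho'$ is $-\zeta e_i\pm e_k$ or
$-\zeta e_i-\eta_{h'}e_{h'}$. By (2) or (3), $-(\rho+\rho')\in R$, and hence
$\rho+\rho'\notin R$.
Now choose the member of each opposite pair, and its weight, independently and
uniformly. A given group of $960$ coordinates satisfies (1)--(3) with a probability
$\varepsilon>0$ that does not depend on $N$. For a fixed core, disjoint groups involve
disjoint choices. The probability that some core has no suitable group is thus at most
$\binom N8(1-\varepsilon)^{\lfloor(N-8)/960\rfloor}$, which is less than $1$ for large
$N$.
\end{thebibliography}

\end{document}
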